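# Cancellation and a strong conjugate theorem for misère universes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsson, Milley, Nowakowski, Renault and Santos proved that $G+H\equiv0$ implies $G\equiv\overline H$ for dicot and dead-ending misère games. Davies and Yadav extended this to every absolute universe. We study the stronger law
$$G+H+T\ge T\ \Longrightarrow\ G\ge\overline H ,$$
where $T$ is arbitrary. We prove it for the dead-ending, blocking and full misère universes. We characterise the subuniverses of the blocking universe that satisfy it, and show that they are exactly the cancellative ones. Among the uncountably many orders induced by dead-ending universes, exactly one satisfies it. For dicots the law fails, and we strengthen the conjugate theorem in another way: every cancellable dicot $T$ satisfies $T+\overline T\equiv0$.

## 1. Introduction

### Setting

All games are short, and a player who cannot move wins. We write $o(G)$ for the outcome, $\overline G$ for the conjugate, and $\operatorname{rk}G$ for the height of the game tree. A game counts as one of its own followers. We put $*=\{0\mid0\}$ and $n+1=\{n\mid\cdot\}$.

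A *universe* is a nonempty class $\mathcal U$ of games closed under options, sums, conjugation, and forming $\{\mathcal G\mid\mathcal H\}$ from nonempty finite sets $\mathcal G,\mathcal H\subseteq\mathcal U$. These are the *absolute* universes of [1]. We write $G\ge_{\mathcal U}H$ if $o(G+X)\ge o(H+X)$ for all $X\in\mathcal U$, and $\equiv_{\mathcal U}$ for the associated equivalence. The subscript is usually omitted.

A *Left end* is a game with no Left option. It is *dead* if all its followers are Left ends. It is *blocked* if each of its Right options is a Left end or has a Left option that is a Left end. Right ends are treated symmetrically. The standard universes are
$$\mathcal D\subset\mathcal E\subset\mathcal B\subset\mathcal M .$$
They consist of the games whose end followers are, respectively, zero, dead, blocked, and unrestricted. A universe is *dead-ending* if it lies in $\mathcal E$, and *blocking* if it lies in $\mathcal B$.

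A game $G$ is *strong* (Left $\mathcal U$-strong in [2]) if Left wins $G+X$ moving first for every Left end $X\in\mathcal U$. Following [3], $\mathcal U$ is *weak* if only Left ends are strong. For example, $\mathcal M$ is weak [2, §2].

A game $T\in\mathcal U$ is *cancellable* if $G+T\equiv H+T$ implies $G\equiv H$ for all $G,H\in\mathcal U$. It is *order-cancellable* if the same holds with $\ge$ in place of $\equiv$. The universe is *(order-)cancellative* if all its games are (order-)cancellable.

### Previous results

Larsson, Milley, Nowakowski, Renault and Santos [1] constructed canonical forms for $\mathcal E$. They proved that $\mathcal D$ and $\mathcal E$ have the *conjugate property*: $G+H\equiv0$ implies $G\equiv\overline H$. Their cancellation lemma applies only to invertible summands.

Siegel [2] constructed simplest forms in every universe, and showed that dead-ending universes induce uncountably many different orders. Using these forms, Davies and Yadav [3] proved the conjugate property for every universe. This is the strongest conjugate theorem I know of.

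Conway proved that impartial misère games are cancellative (see [8, §5]). Davies [7] proved order-cancellation for the monoid of dead Left ends, and noted that cancellativity was unknown for most misère monoids.

The paper [6] also cites work on order-cancellation by Davies, McKay and coauthors, which I have not seen. It may well decide order-cancellativity for the four individual universes $\mathcal D,\mathcal E,\mathcal B,\mathcal M$, and I claim no priority for those four special cases.

### New results

Say that $\mathcal U$ has the **strong conjugate property** if, for all $G,H,T\in\mathcal U$,
$$G+H+T\ge T\ \Longrightarrow\ G\ge\overline H .$$
Conjugation gives the same implication with $\le$. Taking $T=0$ and using both directions recovers the conjugate property. The strong property needs only one inequality, allows an arbitrary extra summand, and applies to games with no inverse.

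Say that $\mathcal U$ is **prime** if, for $G,K\in\mathcal U$, the sum $G+K$ is strong only when $G$ or $K$ is strong.

**Theorem 1.** For a blocking universe $\mathcal U$, the following are equivalent.

1. $\mathcal U$ has the strong conjugate property.
2. $\mathcal U$ is cancellative.
3. $\mathcal U$ is order-cancellative.
4. $\mathcal U$ is prime.

These conditions hold for $\mathcal E$, for $\mathcal B$, and for infinitely many universes between them with pairwise different orders.

**Theorem 2.** Let $\mathcal U$ be a dead-ending universe.

1. For all $G,H\in\mathcal U$, $G+H\ge0$ implies $G\ge\overline H$.
2. The conditions of Theorem 1 hold if and only if $\ge_{\mathcal U}$ and $\ge_{\mathcal E}$ agree on $\mathcal E$.
3. These conditions fail if $\mathcal U$ is finitely generated. In particular they fail for $\mathcal D$ and for the universe generated by Domineering.

**Theorem 3.** Every weak universe, including $\mathcal M$, has the strong conjugate property. A weak universe is cancellative if and only if it is blocking.

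**Theorem 4.** In every universe, a game is cancellable if and only if it is order-cancellable. In $\mathcal D$, a game $T$ is cancellable if and only if $T+\overline T\equiv0$. In $\mathcal M$, only $0$ is cancellable.

Invertible games are cancellable, so Theorem 4 obtains the conclusion of the dicot conjugate theorem without assuming that an inverse exists. Thus both conjugate theorems of [1] are strengthened. Our proofs of these strengthenings do not use canonical forms.

For universes that are neither blocking nor weak, we prove that primeness is necessary for each of conditions 1–3 of Theorem 1. We do not decide whether it is sufficient there.

## 2. Preliminaries

Write $G\rhd H$ if some $G^L\ge H$ or $G\ge$ some $H^R$. In particular, this holds when $H$ is a Left option of $G$, or $G$ is a Right option of $H$.

**Comparison theorem** ([4, Theorem 4]; see also [2, §2]). For any universe and any games $G,H$, we have $G\ge H$ if and only if:

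- (a) $G^R\rhd H$ for every $G^R$;
- (b) $G\rhd H^L$ for every $H^L$;
- (c) if $H$ is a Left end, then $G$ is strong;
- (d) if $G$ is a Right end, then $\overline H$ is strong.

When applying this theorem, we omit (c) and (d) if they are vacuous. We use two further known facts.

- **Adjoints** [2, §4]. For every game $G$ there is $G^\circ\in\mathcal D$ such that the second player wins $G+G^\circ$. Every universe contains $\mathcal D$.
- **Dead ends** [5]. Every dead end $X$ satisfies $X+\overline X\equiv_{\mathcal E}0$. The same therefore holds modulo any dead-ending universe.

Inside braces, $G^L$ stands for all Left options of $G$, and similarly for other options. Call a game *lost* if Left loses it moving first. We record three observations.

**(O1)** A lost game is not a Left end. Each of its Left options is a Right end or has a lost Right option.

**(O2)** If $G$ is strong, so is every $G'\ge G$, and so is $G+X$ for every Left end $X\in\mathcal U$. If $G$ is not strong, some such $G+X$ is lost. Hence $\mathcal U$ is prime if and only if no sum of two lost games of $\mathcal U$ is strong.

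**(O3)** $K\rhd K$ never holds. Indeed, $K^L\ge K$ would give Left a winning first move in $K+K^\circ$, and $K\ge K^R$ would give Right one.

## 3. Cancellable games: proof of Theorem 4

Order-cancellable games are clearly cancellable. We prove the converse.

**Proposition 5.** In any universe, a cancellable game $T$ is order-cancellable.

*Proof.* It suffices to prove the following for every cancellable $T$:

> $(\dagger)$ If $G+T\ge H+T$ and $G$ is lost, then $H$ is lost.

Indeed, apply $(\dagger)$ to the triples $(G+X,H+X,T)$ and $(\overline H+\overline X,\overline G+\overline X,\overline T)$. Together these give $o(G+X)\ge o(H+X)$.

Suppose that $G,H$ violate $(\dagger)$. Below, $T'$ and $T''$ range over the followers of $T$.

*Step 1: enlarge $G$.* Put $W_{T'}=\{0\mid (T')^\circ\}$, and let $\mathcal W$ be the set of all games $T'+W_{T'}$. Right wins each member of $\mathcal W$ moving first. Define
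$$J_2=\{\mathcal W\mid0\},\qquad J_1=\{G,\mathcal W\mid J_2\},\qquad J_0=\{G^L,\mathcal W\mid J_1\}.$$
Then $J_0$ is lost, so $J_0\not\ge H$. The comparison theorem gives $J_0\ge G$. Hence
$$J_0+T\ge H+T.\tag{1}$$

*Step 2: build small games.* Let $\mathcal F$ be the set of all followers of $J_0+T$ and of $H$. Put $Z_0=\{0\mid\mathcal F\}$ and $Z_{i+1}=\{Z_i\mid\mathcal F\}$.

If $K\in\mathcal F$ is not a Right end and $i\ge1$, then $K\ge Z_i$. This is because each $K^R$ is a Right option of $Z_i$, and $K$ is a Right option of $Z_{i-1}$. Taking $K=W_{T'}+T''$ gives $T'+W_{T'}+T''\ge Z_i+T'$. Therefore
$$J_j+T''\rhd Z_i+T'\qquad(0\le j\le2,\ i\ge1).$$
The comparison theorem now gives
$$J_j+T''\ge Z_i+T'\qquad(0\le j\le1,\ i\ge2).\tag{2}$$

*Step 3: an equality of sums.* Put
$$A=\{J_0\mid Z_3\},\qquad A'=\{J_0,H\mid Z_3\}.$$
We verify three inequalities.

First, $J_0+T^R\ge A'+T$ for every $T^R$. By (2), every Right option of $J_0+T^R$ is at least $Z_3+T$, which gives (a). For (b), consider the Left options of $A'+T$.

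- The option $J_0+T$ has the Right option $J_0+T^R$.
- For the option $H+T$, inequality (1) gives $J_0+T^R\rhd H+T$.
- An option $A'+T^L$ has the Right option $Z_3+T^L$, which is at most $J_0+T^R$ by (2).

Second, $A+T\ge Z_3+T^L$ for every $T^L$. The Right option $Z_3+T$ of $A+T$ has the Left option $Z_3+T^L$. A Right option $A+T^R$ has the Left option $J_0+T^R\ge Z_3+T^L$. This gives (a). By (2), every Left option of $Z_3+T^L$ is at most $J_0+T$, which gives (b).

Third, $A+T\ge A'+T$. The Right option $Z_3+T$ is common to both sides, and the Right options $A+T^R$ are handled by the first inequality. The Left options $J_0+T$ and $H+T$ of $A'+T$ are at most $J_0+T$. The Left options $A'+T^L$ are handled by the second inequality.

Clearly $A'\ge A$. Thus $A+T\equiv A'+T$.

*Step 4: cancel $T$.* We obtain $A\ge A'$, so $A\rhd H$ by (b). Since $J_0\not\ge H$, we have $A\ge H^R$ for some $H^R$. By (a), $Z_3\rhd H^R$. Hence $Z_i\ge K$ for some $i\in\{2,3\}$ and $K\in\mathcal F$. But $K$ is a Right option of $Z_i$, so (a) gives $K\rhd K$. This contradicts (O3). ∎

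**Lemma 6.** For all $H,T\in\mathcal D$ there is $R=R(H,T)\in\mathcal D$ with
$$R+T\ge_{\mathcal D}H\qquad\text{and}\qquad o(R)=o(H+\overline T).$$

*Proof.* Induct on $\operatorname{rk}H+\operatorname{rk}T$. Put $R(H,0)=H$. For $T\ne0$, start with
$$R=\{R(H^L,T),\,R(H,T^R)\mid R(H^R,T),\,R(H,T^L)\}.$$
Its options have the same outcomes as the corresponding options of $H+\overline T$. So $o(R)=o(H+\overline T)$.

If $H=0$, add one more Left option $e$, chosen as follows.

- If Left wins $\overline T$ moving first, take $e=T^\circ$.
- Otherwise Left wins $T$ moving second, and we take $e=0$.

Neither choice changes $o(R)$. In both cases Left wins $R+T$ by moving to $e+T$. Since $0$ is the only end in $\mathcal D$, this gives (c).

Condition (b) follows from $R(H^L,T)+T\ge H^L$. For (a), we have $R(H^R,T)+T\ge H^R$. The other Right options, $R(H,T^L)+T$ and $R+T^R$, have the respective Left options $R(H,T^L)+T^L$ and $R(H,T^R)+T^R$. Both are at least $H$. ∎

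*Proof of Theorem 4.* The first assertion is Proposition 5.

Let $T$ be cancellable in $\mathcal D$, and let $X\in\mathcal D$. The game $R=R(X+T,T)$ satisfies $R+T\ge X+T$. So $R\ge X$ by Proposition 5, and
$$o(X+T+\overline T)=o(R)\ge o(X).$$
Thus $T+\overline T\ge0$, and conjugation gives $T+\overline T\equiv0$. The converse is immediate.

Now let $T\ne0$ in $\mathcal M$. After conjugating if necessary, $T$ is not a Left end. Put
$$G=*+T+\sum_{T^L}T^L .$$
For each $T^L$, let $G_L$ be this sum with the summand $T^L$ replaced by $T$. Then $G_L+T^L=G+T$. Let $H$ be the Left end whose Right options are all the $G^R$ and all the $G_L$.

Since $T$ is a summand of $G$, every Right option of $G+T$ can be written as $G^R+T$. It is therefore a Right option of $H+T$. Every Left option $H+T^L$ of $H+T$ has the Right option $G_L+T^L=G+T$. Hence $G+T\ge H+T$.

However, $G\not\ge H$, because $\mathcal M$ is weak and $G$ is not a Left end. By Proposition 5, $T$ is not cancellable. ∎

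## 4. Two reductions to ends

The induction in the next lemma is modelled on Conway's cancellation argument for impartial games [8, §5].

**Lemma 7.** Fix $H\in\mathcal U$. Suppose that the pair $(G,H')$ satisfies (c) and (d) whenever $H'$ is a follower of $H$ and $G+T\ge H'+T$ with $G,T\in\mathcal U$. Then $G+T\ge H+T$ implies $G\ge H$.

*Proof.* For followers $H'$ of $H$, we prove two statements together by induction on $\operatorname{rk}G+\operatorname{rk}H'+\operatorname{rk}T$:

- (A) $G+T\ge H'+T$ implies $G\ge H'$;
- (B) $G+T\rhd H'+T$ implies $G\rhd H'$.

For (A), we have $G^R+T\rhd H'+T$ and $G+T\rhd H'^L+T$ for all such options. By (B), the pair $(G,H')$ satisfies (a) and (b). It satisfies (c) and (d) by hypothesis.

For (B), if $G^L+T\ge H'+T$ or $G+T\ge H'^R+T$, apply (A). If $G+T^L\ge H'+T$, then $G+T^L\rhd H'+T^L$ by (b). If $G+T\ge H'+T^R$, then $G+T^R\rhd H'+T^R$ by (a). In these last two cases, apply (B). ∎

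Consider the following condition on a universe.

> **(Q)** If $K,D\in\mathcal U$, $D$ is a Right end, and $K+D$ is strong, then $K$ is strong.

**Lemma 8.** If $\mathcal U$ satisfies (Q), then $G+H\ge0$ implies $G\ge\overline H$ for all $G,H\in\mathcal U$.

*Proof.* Induct on $\operatorname{rk}G+\operatorname{rk}H$.

For each $G^R$ we have $G^R+H\rhd0$. So some $G^{RL}+H\ge0$ or some $G^R+H^L\ge0$. By induction, $G^{RL}\ge\overline H$ or $G^R\ge\overline{H^L}$. Thus $G^R\rhd\overline H$, which is (a).

Likewise, $G+H^R\rhd0$ gives some $G^L\ge\overline{H^R}$ or some $G\ge\overline{H^{RL}}$. Thus $G\rhd\overline{H^R}$, which is (b).

Finally, $G+H$ is strong. By (Q), if either summand is a Right end, the other is strong. This gives (c) and (d). ∎

## 5. The equivalences in Theorem 1

**Proposition 9.** If a universe is not prime, it contains games $F,T$ with $F+T\ge T$ and $F\not\ge0$.

*Proof.* By (O2), there are lost games $G,K$ such that $S=G+K$ is strong. Put
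$$J=\{0,G,K,S^L\mid *\},\qquad F=\{0,G^L,K^L\mid J\},\qquad T=\{0,F\mid0,F\}.$$

The game $S$ is strong and is not a Left end. So for each Left end $X$, Left wins some $S^L+X$ moving second. Hence $J$ is strong. Since $*\rhd0$, we get $J\ge0$.

The game $F$ is lost, so $F\not\ge0$. The comparison theorem gives $F\ge G$ and $F\ge K$, so $F+F$ is strong. Its only Right option $F+J$ has the Left option $J\ge0$. Therefore $F+F\ge0$.

It remains to check that $F+T\ge T$. There are three Right options of $F+T$.

- The option $J+T$ has the Left option $T$.
- The option $F$ is a Right option of $T$.
- The option $F+F$ is at least $0$, which is a Right option of $T$.

The Left options $0$ and $F$ of $T$ are at most the Left options $F+F$ and $F$ of $F+T$, respectively. ∎

**Lemma 10.** A prime blocking universe satisfies (Q).

*Proof.* Suppose that $D$ is a Right end, $K+D$ is strong, and $K$ is not strong. By (O2), we may assume that $K$ is lost. Put
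$$J=\{K,K^L\mid\{K\mid0\}\},\qquad F=\{K^L\mid J\}.$$
Then $J\ge K$ and $F\ge K$. So $J+D$ and $F+D$ are strong.

We claim that Left wins $F+D+X$ moving second, for every Left end $X$. Induct on $\operatorname{rk}X$, noting that Right has a move. If he moves to $J+D+X$, Left wins because $J+D$ is strong. If he moves $X$ to a Left end, she wins because $F+D$ is strong. If he moves $X$ to any other game, she replies there to a Left end and wins by induction.

Hence $F+\{D\mid0\}$ is strong. Both summands are lost, which contradicts primeness. ∎

The next lemma is the main step. It shows that sufficiently many lost summands prevent an inequality, with a bound independent of those summands and of the ends present.

**Lemma 11.** In a prime blocking universe, let
$$P=K_1+\dots+K_n+D+S,\qquad Y=X+T,$$
where every $K_i$ is lost, $D$ is a Right end, and $X$ is a Left end. Put $\mu=\operatorname{rk}S+\operatorname{rk}T$.

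- (A) If $n>\mu$, then $P\ge Y$ is false.
- (B) If $n>\mu+1$, then $P\rhd Y$ is false.

*Proof.* We prove both statements, for all such decompositions, by induction on $\operatorname{rk}P+\operatorname{rk}Y$.

(A) Suppose $P\ge Y$. If $S$ has a Right option, apply (a) to it. If $T$ has a Left option, apply (b) to it. Either gives a relation $\rhd$ of the stated form with the same $n$ and smaller $\mu$. This contradicts (B).

So $S$ is a Right end and $T$ is a Left end. Then $Y$ is a Left end, and $P$ is strong by (c). Since $D+S$ is a Right end, Lemma 10 shows that $K_1+\dots+K_n$ is strong. As $n\ge1$, this contradicts primeness.

(B) Suppose that $P^L\ge Y$ or $P\ge Y^R$. We consider the component in which the move is made.

- *A move in $S$ or $T$.* This decreases $\mu$ and contradicts (A).
- *A move to $K_i^L$.* If $K_i^L$ is a Right end, absorb it into $D$. There remain $n-1>\mu$ lost summands, contradicting (A). Otherwise (O1) provides a lost $K_i^{LR}$. Applying (a) to this option gives a relation $\rhd$ with the same $n$ and $\mu$, contradicting (B).
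- *A move to $D^L$.* If $D^L$ is a Right end, this contradicts (A). Otherwise some $D^{LR}$ is a Right end, because $D$ is blocked. Applying (a) to it contradicts (B).
- *A move to $X^R$.* If $X^R$ is a Left end, this contradicts (A). Otherwise some $X^{RL}$ is a Left end. Applying (b) to it contradicts (B).

Every appeal to (A) or (B) concerns a pair of smaller total rank. ∎

*Proof of the equivalences.* Conditions 2 and 3 are equivalent by Proposition 5. Each of conditions 1 and 3 implies condition 4 by Proposition 9.

Assume condition 4. Let $G+T\ge H+T$, with $H$ a Left end. If $G$ is not strong, choose a Left end $X$ such that $K=G+X$ is lost. Then $K+T\ge(H+X)+T$. Iterating gives
$$nK+T\ge n(H+X)+T\qquad\text{for all }n\ge1,$$
where $nK$ is the sum of $n$ copies of $K$. For $n>2\operatorname{rk}T$, this contradicts Lemma 11(A).

So $G+T\ge H+T$ always implies (c) for $(G,H)$. By conjugation it also implies (d). Lemma 7 now gives condition 3.

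Finally, if $G+H+T\ge T$, condition 3 gives $G+H\ge0$. Lemmas 10 and 8 give $G\ge\overline H$. This is condition 1. ∎

## 6. Prime universes: completion of Theorem 1

**Lemma 12.** Suppose that every end $X\in\mathcal U$ satisfies $X+\overline X\equiv0$. Suppose also that $\{\cdot\mid X_1,\dots,X_s\}\in\mathcal U$ for all Left ends $X_1,\dots,X_s\in\mathcal U$. Then $\mathcal U$ is prime. In particular, $\mathcal E$ is prime.

*Proof.* Let $G,K$ be lost. Let $X$ be the Left end whose Right options are the conjugates of all Right-end followers of $G$ and $K$. We show that $G+K+X$ is lost.

By (O1), Right can keep the first two components lost until Left moves one of them to a Right end $D$. He then moves $X$ to $\overline D$. Since $D+\overline D\equiv0$, the position is equivalent to the other component, which is lost. ∎

**Lemma 13.** $\mathcal B$ is prime.

*Proof.* Let $G,K\in\mathcal B$ be lost, and put $N=\operatorname{rk}G+\operatorname{rk}K$. We use a variant of the perfect murders of [1]:
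$$Z=\{0\mid N\},\qquad P_0=0,\qquad P_{j+1}=\{\cdot\mid P_j,Z\}.$$
Each $P_j$ is a Left end in $\mathcal B$. We show that $G+K+P_N$ is lost.

At Left's turns, Right maintains a position $G'+K'+P_j$ in which:

- $j\ge\operatorname{rk}G'+\operatorname{rk}K'$;
- each of $G',K'$ is lost or a Right end;
- at least one of $G',K'$ is lost.

Left has a move, say from $G'$ to $G''$. If $G''$ is not a Right end, Right replies in that component. He moves to a lost game if $G'$ was lost, and to a Right end otherwise. If $G''$ is a Right end and $K'$ is lost, he moves $P_j$ to $P_{j-1}$.

In the remaining case $G''$ and $K'$ are both Right ends, and he moves $P_j$ to $Z$. If Left then moves $Z$ to $0$, Right has no move and wins. Otherwise he moves $Z$ to $N$. Left now has a move on each of her next $N$ turns, while Right has fewer than $N$ moves remaining. So Right wins. ∎

**Proposition 14.** There are prime universes $\mathcal E\subset\mathcal U_k\subset\mathcal B$, for $k\ge2$, whose orders are pairwise different on $\mathcal E$.

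*Proof.* Put $Z=\{0\mid1\}$ and $C=\{\cdot\mid Z,\overline{k-1}\}$. Let $\mathcal X_k$ be the smallest set containing $0$ and $C$ that is closed under sums and under forming $\{\cdot\mid X_1,\dots,X_s\}$ for $s\ge1$.

Let $\mathcal U_k$ consist of the games whose Left-end followers, and the conjugates of whose Right-end followers, all lie in $\mathcal X_k$. This is a universe between $\mathcal E$ and $\mathcal B$, and its set of Left ends is $\mathcal X_k$.

A game is *$\mathscr P$-free* if none of its followers is a second-player win. Davies, Miller and Milley [6] proved that the $\mathscr P$-free games in $\mathcal B$ are closed under sums and invertible modulo $\mathcal B$. Their inverses are their conjugates, by the strong conjugate property of $\mathcal B$. Neither $Z$ nor any end is a second-player win, so every member of $\mathcal X_k$ is $\mathscr P$-free. By Lemma 12, $\mathcal U_k$ is prime.

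To separate the orders, define games in $\mathcal E$ by
$$e_0=0,\qquad e_{j+1}=\{e_j\mid\overline1\},\qquad \Gamma_j=\{0,e_j\mid *\}.$$
By the comparison theorem, $\Gamma_j\ge0$ if and only if $\Gamma_j$ is strong.

The game $\Gamma_k+C$ is lost. If Left moves to $C$, Right wins by moving to $Z$. If she moves to $e_k+C$, he wins by making the $k$ moves $C\to\overline{k-1}\to\dots\to0$. So $\Gamma_k$ is not strong in $\mathcal U_k$.

Now let $1\le j<k$ and $X\in\mathcal X_k$. In the following strategies for $\Gamma_j+X$, Left always answers $C\to Z$ with $Z\to0$.

If $X$ has a summand $\{\cdot\mid X_1,\dots,X_s\}$ with $s\ge1$ and all $X_i\in\mathcal X_k$, she moves to $X$. Right must eventually move to a Left end, and she wins.

Otherwise $X$ is a sum of copies of $C$, possibly none, and she moves to $e_j+X$. If Right moves in a nonzero $e_i$, she has no move and wins. She answers each of his remaining moves with $e_i\to e_{i-1}$. After $j$ such exchanges, the position is a Left end with a nonzero dead summand, because $j<k$. She then wins as in the previous case.

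Thus, for $2\le j<k$, the inequality $\Gamma_j\ge0$ holds in $\mathcal U_k$ and fails in $\mathcal U_j$. ∎

## 7. Dead-ending universes: proof of Theorem 2

**Part 1.** Suppose $D$ is a Right end and $K+D$ is strong. By (O2), $K+D+\overline D\equiv K$ is strong. So (Q) holds, and Lemma 8 applies.

**Part 2.** For a dead Left end $X$, define
$$m(X)=\begin{cases}0,&\text{if $0$ is not an option of $X$},\\ 1+\max m(X^R),&\text{otherwise.}\end{cases}$$
We show that the two orders agree if $m$ is unbounded on the Left ends of $\mathcal U$, and that the conditions of Theorem 1 fail if $m$ is bounded. This suffices, because agreement of the orders makes $\mathcal U$ order-cancellative, by Theorem 1 for $\mathcal E$.

*Suppose $m$ is unbounded.* We claim that $V\ge_{\mathcal E}X$ whenever $V,X$ are dead Left ends with $1\le\operatorname{rk}V\le m(X)$. If $V^R=0$, it is also an option of $X$. If $V^R\ne0$, choose $X^R$ with $m(X^R)=m(X)-1$. Then $V^R\ge_{\mathcal E}X^R$ by induction on rank. This gives (a), and (c) holds because $V$ is a Left end. The claim follows.

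So every Left end of $\mathcal E$ is $\ge_{\mathcal E}$ some Left end of $\mathcal U$. Hence a game of $\mathcal E$ is strong for $\mathcal U$ exactly when it is strong for $\mathcal E$. By the comparison theorem and induction, the orders agree on $\mathcal E$.

*Suppose $m$ is bounded.* If $\mathcal U=\mathcal D$, take $T=\{0,*\mid0,*\}$. The second player wins $T+\overline T$, so $T+\overline T\not\equiv0$. By Theorem 4, $T$ is not cancellable.

Otherwise $\mathcal U$ contains a nonzero dead end, and hence contains $\overline1$. Choose a Left end $X_0\in\mathcal U$ maximising $m$, so that $m(X_0)\ge1$. Put
$$r=\operatorname{rk}X_0,\qquad K=\{0\mid\overline r\},\qquad G=\{0,\overline{X_0}\mid0\}.$$
Both $G$ and $K$ are lost games of $\mathcal U$. Let $X\in\mathcal U$ be a Left end.

(i) *If $m(X)=0$, Left wins $K+X$ moving second.*

If Right moves in $K$, Left has no move and wins. If he moves to $K+X^R$, then $X^R\ne0$. Left wins by moving to the nonzero dead Left end $X^R$.

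(ii) *If $V$ is a follower of $X_0$ and $m(V)\ge m(X)\ge1$, Left wins $K+\overline V+X$ moving second.*

If Right moves $K$ to $\overline r$, Left has at most $r$ moves remaining and Right has at least $r$. It is Left's turn, so she runs out first. Suppose instead that he moves $X$ to $X^R$. If $m(X^R)=0$, she moves $\overline V$ to $0$ and uses (i). Otherwise she moves $\overline V$ to $\overline{V^R}$, where
$$m(V^R)=m(V)-1\ge m(X^R)\ge1,$$
and wins by induction on $\operatorname{rk}X$.

By (i), and by (ii) with $V=X_0$, Left wins every $G+K+X$ with a first move in $G$. So $G+K$ is strong, and $\mathcal U$ is not prime.

**Part 3.** Suppose $\mathcal U$ is finitely generated. Its Left ends are sums of Left-end followers of the generators and their conjugates, and there are finitely many such followers. A sum of two or more nonzero games does not have $0$ as an option. So $m$ is bounded. The Domineering universe is generated by $\{\cdot\mid0,\overline1\}$, by [2]. ∎

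## 8. Weak universes: proof of Theorem 3

Let $\mathcal U$ be weak. A sum is a Left end only if each summand is. So $\mathcal U$ is prime and satisfies (Q).

Let $\lambda(P)$ be the least number of consecutive Left moves taking $P$ to a Left end. We claim that
$$P\ge Y\ \Longrightarrow\ \lambda(P)\le\operatorname{rk}Y.$$
If $Y$ is a Left end, then so is $P$, by (c). Otherwise (b) gives some $P^L\ge Y^L$ or some $P\ge Y^{LR}$, and the claim follows by induction on $\operatorname{rk}Y$.

If $G+T\ge T$, then $nG+T\ge T$ for all $n$. Since $\lambda$ is additive, $n\lambda(G)\le\operatorname{rk}T$ for all $n$. So $G$ is a Left end, and the pair $(G,0)$ satisfies (c) and (d). Lemma 7 with $H=0$ shows that $G+T\ge T$ implies $G\ge0$. Together with Lemma 8, this proves the strong conjugate property.

If $\mathcal U$ is blocking, it is cancellative by Theorem 1.

Suppose it is not blocking. Then some Left end $X\in\mathcal U$ has a Right option $Z$ such that neither $Z$ nor any $Z^L$ is a Left end. Put
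$$G=\{Z,\ X+*,\ Z^{LL}\mid Z\},$$
where $Z^{LL}$ ranges over all Left options of Left options of $Z$. We apply the comparison theorem three times.

1. $G\ge Z^L$ for every $Z^L$. Indeed $Z\rhd Z^L$, and each $Z^{LL}$ is a Left option of $G$.
2. $G+*\ge Z$. Both Right options, $Z+*$ and $G$, have the Left option $Z$. The Left option $G$ of $G+*$ is at least every $Z^L$.
3. $G+*\ge X+*$. The Right option $Z+*$ is common to both sides, and the Right option $G$ has the Left option $X+*$. The only Left option of $X+*$ is $X$, and $G+*\rhd X$ by item 2.

But $G\not\ge X$, since $\mathcal U$ is weak and $G$ is not a Left end. By Proposition 5, $*$ is not cancellable. ∎
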